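# On convergent rewriting in ternary Boolean algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rewriting modulo equations in ternary Boolean algebra, the theory of majority and negation. In 1995 J. Zhang asked whether this theory has a convergent rewrite system modulo its symmetry and associativity laws (Problem 82 of the RTA list). We prove that no finite one exists. More strongly, no finite non-empty system exists modulo any finite set of equations, even after adding finitely many definable operations. The proof rests on a bound on the alternation depth of normal forms, valid for every two-element algebra. The same bound determines which Boolean clones have a finite convergent presentation, except for four clones that we leave open.

## 1 Introduction

A convergent rewrite system decides an equational theory: two terms are equal exactly when their normal forms agree. Laws such as commutativity cannot be oriented without losing termination, so one keeps them as equations and rewrites *modulo* them [PS81, JK86]. This gives finite convergent systems for abelian groups, commutative rings and distributive lattices.

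For Boolean functions the outcome depends on the primitive operations. With conjunction, exclusive or and the constants there is a finite system convergent modulo associativity and commutativity [Hsi85]. With conjunction, disjunction and negation there is none [SA91]. This paper concerns a third classical choice.

**Ternary Boolean Algebra.** Grau [Gra47] axiomatized Boolean algebra without distinguished elements, using negation and one ternary operation $\langle x\,y\,z\rangle$. Choosing any element as zero turns a model of his axioms into a Boolean algebra in which
$$\langle x\,y\,z\rangle=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x).$$
Hence the identities of *ternary Boolean algebra* are those of majority and negation on $\{0,1\}$. The identities of majority alone are those of *median algebras* [Knu11, §7.1.1].

**Zhang's Question.** Majority satisfies two laws that only rearrange symbols:
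$$\langle x_1\,x_2\,x_3\rangle=\langle x_{\pi1}\,x_{\pi2}\,x_{\pi3}\rangle\quad\text{for every permutation }\pi,\tag{C}$$
$$\langle\langle x\,y\,z\rangle\,u\,x\rangle=\langle x\,y\,\langle z\,u\,x\rangle\rangle.\tag{A}$$
For fixed $x$, they make $\langle x\,\cdot\,\cdot\rangle$ associative and commutative. Problem 82 of the RTA list of open problems, due to J. Zhang, asks whether ternary Boolean algebra has a convergent extended rewrite system modulo (C) and (A) [DJK95, RTA]. As is customary in completion, we take rewrite systems to be finite.

**Changing the Presentation.** A negative answer could be an accident of the formulation. More laws, such as distributivity, might be moved into the equational part. Or a definable operation might be added to the signature. The second remedy works for Boolean algebra, where one adds exclusive or, and the ternary sum $x\oplus y\oplus z$ is indeed definable from majority and negation. We therefore let both the equations and the signature vary.

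### 1.1 Content and Contributions

We prove three results.

1. *Zhang's question has a negative answer*, even if termination is weakened to the existence of normal forms (Theorem 3.2).
2. *Neither remedy helps* (Theorem 6.1). Take any finite signature of self-dual Boolean functions, not all affine. Its identities have no finite non-empty convergent system modulo any finite set of equations. This covers ternary Boolean algebras, median algebras, and all their extensions by finitely many term operations.
3. *Convergent presentations are rare* (Theorem 7.1). With four possible exceptions, a Boolean clone has one in some finite signature if and only if it is generated by a subset of $\{0,1,\neg,\wedge,\vee,\ x\oplus y\oplus z\}$.

**Distant Repetitions.** In the term
$$\langle a_1\,b_1\,\langle a_2\,b_2\cdots\langle a_n\,b_n\,\langle a_1\,b_1\,z\rangle\rangle\cdots\rangle\rangle$$
the innermost majority is redundant. Its value matters only when $a_1\ne b_1$, and then it equals $z$. A rule of bounded size cannot detect this unless the equations bring the two copies of $a_1,b_1$ together. It is easy to see that (C) and (A) cannot.

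**Arbitrary Equations.** General equations may duplicate subterms and reshape a term completely. We control them in two steps. An extremal choice of normal forms rules out duplication. The decomposition theory of Boolean functions then shows that every remaining rearrangement keeps distant variables apart.

**A Roadmap.** Section 2 fixes notation. Section 3 introduces combs and answers Zhang's question directly. Section 4 studies normal terms in an arbitrary presentation, and Section 5 proves the **bound on alternation**. Sections 6 and 7 apply it to **self-dual signatures** and to the **other Boolean clones**. Section 8 discusses the scope of the results and related work. Two auxiliary proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Basics on Rewriting Modulo Equations

Terms are built from a finite signature and infinitely many variables; see [BN98] for standard notions. A term is *ground* if it has no variables, and *linear* if no variable occurs twice in it. Variables and constants have height $0$. A term $t$ is a *generalization* of each of its instances $t\sigma$.

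Let $E$ be a set of equations and $R$ a set of rules. We write $=_E$ for the equational theory of $E$, and call the terms $E$-equal to $t$ its *$E$-variants*. There are two usual ways of rewriting modulo $E$.

- *Class rewriting:* $s\to_{R/E}t$ if $s=_E s'\to_R t'=_E t$ for some $s',t'$.
- *Extended rewriting:* $C[s]\to_{R,E}C[\ell'\sigma]$ if $s=_E\ell\sigma$ for some rule $\ell\to\ell'$ of $R$.

Both relations are closed under contexts and substitutions. So, for either of them, *subterms and generalizations of normal terms are normal*. Outside Theorem 3.2, "normal" refers to $\to_{R/E}$, and $E$-variants of normal terms are then normal too.

### 2.2 Basics on Boolean Functions

A *Boolean signature* $\Sigma$ is a finite set of symbols, each interpreted as an operation on $\{0,1\}$. Constants are allowed. Throughout, $r\ge2$ bounds the arities in $\Sigma$. Two terms are *equivalent*, written $s\equiv t$, if they have the same value under every assignment. The functions defined by terms form the *clone* generated by $\Sigma$.

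A variable is *essential* in a term or function if the value depends on it. A function $g$ is *self-dual* if $g(\neg x_1,\dots,\neg x_n)=\neg g(x_1,\dots,x_n)$. Its *degree* is that of its multilinear polynomial over $\mathbb F_2$, and it is *affine* if the degree is at most $1$.

**Definition 2.1 (Convergent presentation).** A *convergent presentation* of $\Sigma$ consists of a finite non-empty set $R$ of rules and a finite set $E$ of equations over $\Sigma$, all valid for $\equiv$, such that:

1. $\to_{R/E}$ is terminating;
2. equivalent normal terms are $E$-equal.

Given termination, the second condition says that $R\cup E$ axiomatizes $\equiv$ and that $R$ is Church–Rosser modulo $E$. We exclude $R=\emptyset$ because every two-element algebra has a finite basis of identities [Lyn51], which could otherwise be taken as $E$. No restriction is placed on the form of the equations.

## 3 Combs and Zhang's Question

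A comb records one branch of a term and forgets the non-ground arguments beside it.

**Definition 3.1 (Gates and combs).** A *gate* is a context $g(a_1,\dots,\square,\dots,a_k)$, with $g\in\Sigma$, in which every $a_i$ is a variable or a ground term. A *comb* is a linear term
$$K=G_1[G_2[\cdots G_m[z]\cdots]],$$
where the $G_i$ are gates and $z$ is a variable, called the *tip*. The other variables are *side variables*. A *segment* of $K$ is a context $G_i[\cdots G_j[\square]\cdots]$.

Each occurrence of a variable in a term $t$ determines a comb. Keep the branch leading to that occurrence, and replace the occurrence itself and all non-ground arguments off the branch by distinct fresh variables. The combs so obtained are the *combs of $t$*. Each is a generalization of $t$.

This is enough to answer the original question. Let $Z$ consist of the equations (C) and (A).

**Theorem 3.2 (Zhang's question).** *Let $R$ be a finite set of rules over majority and negation, and consider either $\to_{R,Z}$ or $\to_{R/Z}$. The following cannot both hold:*

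1. *every term is equivalent to a normal term;*
2. *equivalent normal terms are $Z$-equal.*

*Proof.* Assume both, and let $d\ge2$ bound the heights of the left-hand sides of $R$.

There are terms with arbitrarily many essential variables, for instance combs of majority gates. By the first condition, normal terms have arbitrarily many variables, and hence arbitrarily many majority symbols on one branch. So there is a normal comb $K$ with more than $2^{2^{2d+1}}$ majority gates.

Number these gates from the root. Let $\lambda$ rename the two side variables of the $i$-th one to new variables $a_{i\bmod d}$ and $b_{i\bmod d}$, leaving the tip unchanged. We claim that $K\lambda$ is normal.

Let $s$ arise from $K$ by permuting arguments. Consider two disjoint subterms of $s$ at depth at most $d$ below a common node. At least one is a side variable. If both are, their gates have numbers differing by less than $d$. In all cases the two subterms remain different after applying $\lambda$. Thus *no non-linear term of height at most $d$ has an instance in $s\lambda$*.

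Both sides of (A) are such terms. So the $Z$-variants of $K\lambda$, and of its subterms, arise only by permuting arguments. Moreover, a left-hand side of $R$ with an instance in $s\lambda$ is linear, and therefore has an instance in $s$ at the same position. This would make $K$ reducible, which proves the claim.

The term $K\lambda$ has only $2d+1$ variables. Hence two of its subterms rooted at different majority gates are equivalent. Both are normal, so they are $Z$-equal. But they have different sizes, and $Z$ preserves size. ∎

This proof uses the shape of $Z$, and the fact that every gate with side variables is a majority gate. The next two sections remove both restrictions.

## 4 Normal Terms in an Arbitrary Presentation

In this section and the next, $(R,E)$ is a convergent presentation of an arbitrary Boolean signature. We first derive the restrictions that termination places on $E$.

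**Lemma 4.1 (Consequences of termination).**

1. *$E$-equal terms contain the same variables.*
2. *If $u=_E C[u]$, then the context $C$ contains no variable.*
3. *Every variable of a normal term is essential in it.*
4. *The number of variable occurrences in the $E$-variants of a given normal term is bounded.*

*Proof.* Fix a rule $\ell\to\ell'$ of $R$.

1. Suppose $s=_E t$, with $x$ occurring in $s$ but not in $t$. Then $t=_E s[x:=\ell]\to_R^+s[x:=\ell']=_E t$, contradicting termination.

2. Suppose $x$ occurs in $C$, and let $\sigma=[x:=\ell]$. Then $u\sigma=_E (C\sigma)[u\sigma]\to_R C'[u\sigma]$ for some context $C'$. This can be repeated forever inside $u\sigma$.

3. Suppose $x$ occurs in the normal term $t$ but is not essential. Renaming $x$ to a fresh variable gives an equivalent normal term. It is $E$-equal to $t$, contradicting Point 1.

4. Let $t$ be normal with $v$ distinct variables, and let $s=_E t$. Call a node of $s$ *branching* if at least two of its arguments are non-ground. Suppose that two branching nodes on one branch carry equivalent subterms, $C[u]$ and $u$. Both are normal, so $u=_E C[u]$. Since the upper node is branching, $C$ contains a variable, contradicting Point 2. By Point 1, $s$ has $v$ distinct variables, so each branch has at most $b=2^{2^v}$ branching nodes. Hence $s$ has at most $r^b$ variable occurrences. ∎

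By Point 4, every normal term has an $E$-variant with the largest possible number of variable occurrences. We call such a variant *saturated*.

**Definition 4.2 (Tight combs).** A comb is *tight* if it is normal and all its $E$-variants are linear.

**Lemma 4.3 (Existence of tight combs).**

1. *Every comb of a saturated normal term is tight.*
2. *If $S$ is a segment of a tight comb with tip $z$, then $S[z]$ is tight.*

*Proof.*

1. Write $t=K\sigma$, where $t$ is saturated and $\sigma$ maps every variable of the comb $K$ to a non-ground term. As a generalization of $t$, the comb is normal. Let $s=_E K$. By Lemma 4.1(1), each variable of $K$ occurs in $s$. If one occurred twice, then $s\sigma$ would be an $E$-variant of $t$ with more variable occurrences.

2. Write the tight comb as $C[S[K']]$. Then $S[z]$ generalizes a subterm of it, and so is normal. Since $K'$ is not ground, a non-linear $E$-variant $s$ of $S[z]$ would give a non-linear $E$-variant $C[s[z:=K']]$ of the whole comb. ∎

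## 5 Bounded Alternation

Assigning values to the side variables of a segment $S$ makes it act on its hole as one of the unary functions $0$, $1$, $\mathrm{id}$, $\neg$. Let $\Theta(S)$ be the set of actions so obtained. Disjoint segments have disjoint variables, so
$$\Theta(S[S'])=\{\theta\circ\theta'\mid\theta\in\Theta(S),\ \theta'\in\Theta(S')\}.$$

Call a comb *essential* if all its variables are essential. Normal combs are essential by Lemma 4.1(3). In an essential comb the value depends on the tip, so every $\Theta(S)$ contains a bijection. Each segment, and in particular each gate, is then of exactly one of three kinds:

- *affine*, if $\Theta(S)\subseteq\{\mathrm{id},\neg\}$;
- *conjunctive*, if $\Theta(S)$ consists of one constant and one bijection;
- *mixed*, if $|\Theta(S)|\ge3$.

For example, $x\oplus\square$ is affine, while $x\wedge\square$ and $x\vee\square$ are conjunctive. Both $\langle x\,y\,\square\rangle$ and $x\wedge(y\vee\square)$ are mixed. A segment containing a mixed segment is mixed, since composition with bijections keeps distinct actions distinct.

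The *alternation* of an essential comb is the largest number of pairwise disjoint mixed segments in it. The goal of this section is the following result.

**Theorem 5.1 (Bounded alternation).** *If $\Sigma$ has a convergent presentation, there is a number $N$ such that every term is equivalent to one whose combs are all essential and of alternation less than $N$.*

By Lemma 4.3(1), it suffices to bound the alternation of tight combs. We do so in Section 5.3, after two preparatory steps.

### 5.1 Distant Variables Stay Apart

A *levelled comb* is an essential comb with a chosen decomposition
$$K=S_1[S_2[\cdots S_n[z]\cdots]]$$
into mixed segments. The side variables of $S_i$ have *level* $i$, and $z$ has level $n+1$. Every level has at least one variable.

A set $M$ of variables is a *module* of a function $F$ if $F=P(Q(\bar x),\bar y)$ for some Boolean functions $P,Q$, where $\bar x$ lists $M$ and $\bar y$ lists the other variables. The variables of a subterm of a linear term form a module of the function it defines. The next lemma is proved in Appendix A.

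**Lemma 5.2 (Modules across a mixed segment).** *Let $F=A(\bar a,S(\bar y,H(\bar w)))$, where $\bar a,\bar y,\bar w$ are disjoint and all variables are essential. Suppose that $S(\bar y,\cdot)$ has at least three different actions as $\bar y$ varies. Then a module of $F$ that meets both $\bar a$ and $\bar w$ contains all of $\bar w$.*

Let $s$ be a linear term equivalent to a levelled comb $K$, with the same variables. The *spine* of $s$ is the branch leading to $z$. For a side variable $x$, let $\delta(x)$ be the depth of the last spine node above $x$.

**Lemma 5.3 (Locality).** *If $|\delta(x)-\delta(y)|<d$, then the levels of $x$ and $y$ differ by less than $2dr+4$.*

*Proof.* Lemma 5.2, applied with $S=S_{i+1}$, gives:

> If a subterm of $s$ contains a variable of level $i$ and a variable of level at least $i+2$, then it contains all variables of level at least $i+2$, including $z$.

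This has two consequences. First, an argument hanging off the spine does not contain $z$, so it contains variables of at most two levels. Second, if the level of a side variable $u'$ exceeds that of $u$ by at least $2$, then $\delta(u)\le\delta(u')$. Indeed, the spine subterm at depth $\delta(u)$ contains $u$ and $z$, and hence $u'$.

Let $x$ and $y$ have levels $i$ and $j$. We may assume $j\ge i+4$. Every variable $u$ with level in $[i+2,j-2]$ satisfies $\delta(x)\le\delta(u)\le\delta(y)$. These variables therefore lie in the arguments hanging off at most $d$ spine nodes. There are at most $dr$ such arguments, so $j-i-3\le2dr$. ∎

### 5.2 Postponing the Identification of Variables

Let $d\ge1$ bound the heights of both sides of all rules and equations in $R\cup E$, and put
$$W=2dr+4.$$
A map $\lambda$ from the variables of a levelled comb to variables is *sparse* if distinct variables with the same image are always side variables whose levels differ by at least $W$.

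The next lemma shows that a sparse identification can be postponed past every rewriting step: whatever can be done to $K\lambda$ can already be done to $K$.

**Lemma 5.4 (Postponement).** *Let $K$ be a tight levelled comb and $\lambda$ a sparse map.*

1. *Every $E$-variant of $K\lambda$ has the form $s\lambda$ with $s=_E K$.*
2. *Each variable has the same number of occurrences in all $E$-variants of $K\lambda$.*
3. *$K\lambda$ is normal.*

*Proof.* Let $s=_E K$. Then $s$ is linear, is equivalent to $K$, and has the same variables. We claim that *if a term $p$ of height at most $d$ matches $s\lambda$ at a position $q$, then it matches $s$ at $q$*.

The function symbols of $s$ and $s\lambda$ agree, so only repeated variables of $p$ need attention. Suppose that two occurrences of one variable of $p$ correspond to subterms $s_1,s_2$ of $s$. These are disjoint, lie at depth at most $d$ below $q$, and satisfy $s_1\lambda=s_2\lambda$. If they are ground, then $s_1=s_2$, as required.

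Otherwise, variables at corresponding positions of $s_1$ and $s_2$ are distinct by linearity and have the same image. By sparseness, neither subterm contains $z$. Choose corresponding variables $x$ in $s_1$ and $y$ in $s_2$.

- If $q$ is off the spine, then $\delta(x)=\delta(y)$.
- If $q$ is on the spine, then $\delta(x)$ and $\delta(y)$ both lie between $|q|$ and $|q|+d-1$.

By Lemma 5.3 the levels of $x$ and $y$ differ by less than $W$. This contradicts sparseness and proves the claim.

The two sides of an equation of $E$ have the same variables. So, by the claim, every $E$-step from $s\lambda$ is the image under $\lambda$ of an $E$-step from $s$. Induction on the number of steps gives Point 1. Point 2 follows because each such $s$ contains every variable of $K$ exactly once. Finally, an $R$-redex in $s\lambda$ would give an $R$-redex in $s$, which is impossible since $K$ is normal. ∎

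### 5.3 Proof of the Bound

We show that a tight comb of large alternation has two sparse instances that are equivalent but in which some variable occurs a different number of times. This is impossible: by Lemma 5.4, they would be equivalent normal terms that are not $E$-equal.

The *sort* of a gate records its function symbol, the position of its hole, which arguments are ground, and their Boolean values. Let $c$ be the number of sorts, which is finite. Gates of the same sort act in the same way as functions of their side variables. For two such gates, we say that $G'$ *copies* $G$ under $\lambda$ if $\lambda$ maps the side variables of $G'$, in order, to those of $G$. The maps below fix all variables not mentioned.

**Fact 5.5 (Repeated factors).** *There is a number $L$ with the following property. Every word $w_1\cdots w_L$ over $c$ letters has two equal factors $w_i\cdots w_{i+m}$ and $w_j\cdots w_{j+m}$ such that*
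$$m\ge W,\qquad j\ge i+m+W,\qquad w_i=w_{i+m}.$$

*Proof.* Cut the word into blocks of length $cW+1$. If $L$ is large enough, two odd-numbered blocks are equal. Within a block, two of the positions $1,W+1,\dots,cW+1$ carry the same letter. Take the factor between these positions in both blocks. ∎

*Proof of Theorem 5.1.* Put $N=(2c+1)(L+W)$, and suppose that a tight comb $K$ has alternation at least $N$. Decompose it into $N$ mixed segments. There are two cases.

**Case 1: every run of $L$ consecutive levels contains a conjunctive gate.** Then there are $2c+1$ conjunctive gates whose levels differ pairwise by at least $W$. Three of them have the same sort. Call these $G,G',G''$, in order from the root.

Let $G''$ copy $G$ under $\lambda$, and let $G''$ copy $G'$ under $\mu$. Both maps are sparse. Consider any assignment.

- If $G$ or $G'$ acts as a constant, then $G''$ does not affect the value of either term.
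- Otherwise $G$ and $G'$ both act as the unique bijection available to their sort. So does $G''$, in both terms.

Hence $K\lambda\equiv K\mu$. The gate $G$ has two actions, so it has a side variable. That variable occurs twice in $K\lambda$ and once in $K\mu$, a contradiction.

**Case 2: some run of $L$ consecutive levels contains no conjunctive gate.** A composition of affine gates is affine, so each of these levels contains a mixed gate. By Lemma 4.3(2), we may replace $K$ by the tight comb formed by this run. It has mixed gates $H_1,H_2,\dots$, at least $L$ of them, and all its other gates are affine. Choose new levels so that $H_k$ is the only mixed gate of level $k$.

Apply Fact 5.5 to the sorts of $H_1,\dots,H_L$. Define $\lambda$ and $\mu$ as follows.

- Under both maps, $H_{j+k}$ copies $H_{i+k}$ for $0<k<m$.
- Under $\lambda$, both $H_j$ and $H_{j+m}$ copy $H_i$.
- Under $\mu$, both $H_j$ and $H_{j+m}$ copy $H_{i+m}$.

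The gates $H_i,H_{i+m},H_j,H_{j+m}$ have the same sort, so the maps are well defined. The inequalities of Fact 5.5 make them sparse.

Consider any assignment. If one of $H_i,\dots,H_{i+m}$ acts as a constant, then the gates below it do not affect either value. Otherwise, in both terms, every gate from $H_j$ to $H_{j+m}$ acts as $\mathrm{id}$ or $\neg$. Within each term the two end gates act alike. Since these actions commute and are involutions, the end gates cancel. All other gates act in the same way in the two terms.

Hence $K\lambda\equiv K\mu$. A side variable of $H_i$ occurs three times in $K\lambda$ and once in $K\mu$, again a contradiction. ∎

## 6 Self-Dual Signatures

For self-dual operations, bounded alternation forces bounded degree. This gives our main result.

**Theorem 6.1 (No convergent presentation).** *Let $\Sigma$ be a finite signature of self-dual Boolean functions, not all affine. Then $\Sigma$ has no convergent presentation.*

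*Proof.* Constants are not self-dual, so there are no ground terms. If a gate acts as a constant under some assignment, then it acts as the other constant under the complementary assignment. So every gate of an essential comb is affine or mixed.

Let $t$ be a term whose combs are all essential and have at most $k$ mixed gates. We show by induction on $t$ that its degree is at most $r^k$. This is clear for a variable, so let $t=g(t_1,\dots,t_n)$. Let $I$ be the set of positions at which the gate of $g$ is affine, and $J$ the set of the other positions.

For $i\in I$, changing the $i$-th argument always changes the value of $g$. Therefore
$$g(x_1,\dots,x_n)=\bigoplus_{i\in I}x_i\ \oplus\ h\bigl((x_j)_{j\in J}\bigr)$$
for some function $h$, of degree at most $r$. By the induction hypothesis, $t_i$ has degree at most $r^k$ for $i\in I$, and $t_j$ has degree at most $r^{k-1}$ for $j\in J$. The bound for $t$ follows.

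If $\Sigma$ had a convergent presentation, Theorem 5.1 would thus bound the degree of every term by $r^N$. But some $g\in\Sigma$ has degree $e\ge2$. The complete tree of $g$'s of height $m$, with distinct variables at its leaves, has degree $e^m$. Indeed, at each step the arguments have disjoint variables, so the leading monomials cannot cancel. These degrees are unbounded. ∎

Term operations of self-dual functions are self-dual, and majority has degree $2$. We obtain:

**Corollary 6.2.** *Ternary Boolean algebra and median algebra have no convergent presentation. The same holds after adding any finite set of term operations to their signatures.*

## 7 The Other Boolean Clones

Write $\oplus_3$ for the ternary sum $x\oplus y\oplus z$. Call a clone *exceptional* if it is generated by $x\wedge\neg y$, by $x\wedge(y\vee\neg z)$, or by the dual of one of these two functions.

**Theorem 7.1 (Classification).** *For a Boolean clone $\mathcal C$ that is not exceptional, the following are equivalent:*

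1. *some finite signature generating $\mathcal C$ has a convergent presentation;*
2. *$\mathcal C$ is generated by a subset of $\{0,1,\neg,\wedge,\vee,\oplus_3\}$.*

The implication from 2 to 1 uses standard systems, which we give in Appendix B. For the converse we rely on Post's list of Boolean clones.

Call a function *intersecting* if any two inputs on which it is true, possibly equal, have a $1$ in a common position. For $k\ge2$, let $h_k$ be the function of $k+1$ arguments that is true when at least $k$ of them are true.

**Fact 7.2 (Post [Pos41]; names as in [BCRV03]).** *Let $\mathcal C$ be neither exceptional nor generated by a subset of $\{0,1,\neg,\wedge,\vee,\oplus_3\}$. Then $\mathcal C$ or its dual satisfies one of the following.*

- (a) *It consists of self-dual functions and contains majority* ($D,D_1,D_2$).
- (b) *It consists of intersecting functions and contains some $h_k$* ($S_1^k,S_{12}^k,S_{11}^k,S_{10}^k$).
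- (c) *It consists of monotone intersecting functions and contains $x\wedge(y\vee z)$* ($S_{11},S_{10}$).

Call a gate $G$ *guarding* if $\Theta(G)\subseteq\{0,\mathrm{id}\}$, that is, if a $0$ in its hole forces the value $0$.

**Lemma 7.3 (Few non-guarding gates).** *Over a signature of intersecting functions, an essential comb of alternation less than $N$ has fewer than $2N$ non-guarding gates.*

*Proof.* Intersecting functions are false on the all-zero input, so ground terms have value $0$.

Let $G$ be a non-guarding gate. Its function symbol is true on some input with $0$ at the hole. It is therefore false on the input whose only $1$ is at the hole. So $G$ acts as $0$ when all its side variables are $0$. It follows that $G$ is mixed or $\Theta(G)=\{0,\neg\}$.

Now take the segment from one non-guarding gate to the next, both included. If either end is mixed, so is the segment. Otherwise both ends have the actions $0$ and $\neg$, while the gates between them can act as $\mathrm{id}$. The segment then has the actions $0$, $1$ and $\mathrm{id}$, and is again mixed. Thus $2N$ non-guarding gates would give $N$ disjoint mixed segments. ∎

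*Proof of Theorem 7.1, from 1 to 2.* Suppose that $\Sigma$ generates $\mathcal C$ and has a convergent presentation, but that 2 fails. Dualizing the interpretation does not change the identities, so we may assume that $\mathcal C$ itself falls under a case of Fact 7.2. Theorem 6.1 excludes (a).

In the other two cases we use Theorem 5.1 and Lemma 7.3. Every function of $\mathcal C$ is defined by a term whose combs have fewer than $2N$ non-guarding gates. Let $t$ be any term whose combs have at most $m$ such gates.

**Case (b).** We claim that some set of at most $r^m$ variables forces $t$ to be $0$ when they are all $0$. This is clear for variables and ground terms. Let $t=g(t_1,\dots,t_n)$ be non-ground. If some non-ground argument lies in the hole of a guarding gate, use the set given by induction for that argument. Otherwise each non-ground argument has such a set of size at most $r^{m-1}$, and their union works.

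However, forcing the complete tree of $h_k$'s of height $p$ on distinct variables to be $0$ requires $2^p$ variables. For large $p$ this exceeds $r^{2N}$.

**Case (c).** We claim that $t$ is equivalent to a conjunction of disjunctions, each of at most $r^m$ variables. Empty disjunctions are allowed, so this is clear for variables and ground terms. Let $t=g(t_1,\dots,t_n)$ be non-ground. Let $I$ index the non-ground arguments in guarding positions, and $J$ the other non-ground arguments. The value of $t$ is
$$\bigwedge_{i\in I}t_i\ \wedge\ g'\bigl((t_j)_{j\in J}\bigr),$$
where $g'$ is obtained from $g$ by setting the arguments in $I$ to $1$ and the ground ones to $0$. The function $g'$ is monotone, so it is a conjunction of disjunctions of at most $r$ arguments. Apply the induction hypothesis, with $m$ on $I$ and $m-1$ on $J$, and distribute. This proves the claim.

However, $\mathcal C$ contains $x\wedge(y_1\vee\dots\vee y_p)$ for every $p$, by nesting $x\wedge(y\vee z)$. In any such conjunctive form for it, some disjunction is false when $x=1$ and all $y_i=0$. That disjunction must contain every $y_i$. This is impossible for $p>r^{2N}$. ∎

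**Remark 7.4 (The Sheffer stroke).** Theorem 5.1 also excludes particular signatures for clones that do have a convergent presentation. A Sheffer stroke gate has the actions $1$ and $\neg$, so any two consecutive gates form a mixed segment. Bounded alternation would bound the height of terms, and hence the number of essential variables. So the Sheffer stroke alone has no convergent presentation, although its identities follow from a single axiom [MVF+02].

## 8 Conclusions and Related Work

### 8.1 Discussion: the Role of the Signature

Ternary Boolean algebra can be decided by rewriting once we leave the self-dual functions. It suffices to add
$$\langle x\,y\,z\rangle\to\oplus_3(x\wedge y,\ y\wedge z,\ z\wedge x),\qquad\neg x\to\oplus_3(x,0,1)$$
to the polynomial system of Appendix B. Theorem 6.1 shows that such a departure is necessary. Auxiliary Boolean operations can give a convergent presentation only if at least one of them is not definable in the theory.

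Our results concern finite systems of unconditional rules. They do not address infinite systems, or ordered rewriting, where a rule applies only to some of its instances.

### 8.2 Technical Contributions

Theorem 5.1 gives a necessary condition for convergence that mentions neither the rules nor the equations. It thereby turns lower bounds on the depth of formulas into non-existence results for rewrite systems. Saturation and locality are what make it independent of the equations.

The condition does not decide the four exceptional clones. Their functions have representations of bounded alternation in suitable signatures, so a different argument would be needed to exclude them. We leave open whether they have convergent presentations.

### 8.3 Related Work

**Non-Existence Results.** The closest earlier result is due to Socher-Ambrosius [SA91], who treats Boolean algebra with conjunction, disjunction and negation, modulo associativity and commutativity. Freese, Ježek and Nation [FJN93] show that lattices have no finite convergent system modulo the same laws. The general plan of defeating finitely many rules with an unbounded family of terms is familiar from such results. Both papers fix the signature and the equations, whereas Theorem 6.1 quantifies over both. Our theorems do not subsume theirs: disjunctive normal forms have bounded alternation, and the variety of lattices is not generated by a two-element algebra.

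**Other Related Work.** The theory of modules of Boolean functions is due to Ashenhurst [Ash59]. Lemma A.1 is a case of his theorem on overlapping decompositions, and we include a proof for completeness. The systems of Appendix B are small variants of the known ones for distributive lattices [PS81] and Boolean rings [Hsi85]; the new part of Theorem 7.1 is the negative direction. That theorem contrasts with Lyndon's [Lyn51]. Each of the infinitely many Boolean clones has a finite equational basis, but only finitely many have a convergent presentation.

# Appendix

## A Modules of Boolean Functions

Let $F=P(Q(\bar x),\bar y)$ with all variables essential, so that $Q$ depends on every variable of the module $M$ listed by $\bar x$. Fixing all variables outside $M$ gives one of $0$, $1$, $Q$, $\neg Q$. Hence:

> (†) The non-constant functions obtained by fixing the variables outside $M$ depend on every variable of $M$, and any two of them are equal or complementary.

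For a list of variables, the subscript $1$ denotes its part inside $M$, and the subscript $0$ its part outside $M$.

**Lemma A.1 (Overlapping modules [Ash59]).** *Let $F=A(\bar a,U(\bar u))$, with $\bar a,\bar u$ disjoint and all variables essential. Let $M$ be a module of $F$ for which $\bar a_1,\bar u_0,\bar u_1$ are non-empty. Then $U=b(q_0(\bar u_0),q_1(\bar u_1))$ for some Boolean functions $b,q_0,q_1$.*

*Proof.* Fix $\bar a$ so that $A(\bar a,\cdot)$ is a bijection. Since $M$ is a module, this gives
$$U=T(\bar u_0,q_1(\bar u_1))$$
with $q_1$ non-constant. Let $\Theta$ be the set of actions $T(\bar u_0,\cdot)$ as $\bar u_0$ varies. It contains a bijection. If $|\Theta|\le2$, let $q_0$ indicate which action occurs, and we are done.

Suppose $|\Theta|\ge3$. Fix $\bar a_0$ so that the resulting function $A'(\bar a_1,v)$ depends on some variable of $\bar a_1$. For each $\theta\in\Theta$, the function
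$$F_\theta=A'\bigl(\bar a_1,\theta(q_1(\bar u_1))\bigr)$$
is obtained from $F$ by fixing all variables outside $M$.

If $\theta$ is a bijection, then $F_\theta$ is non-constant. By (†) it depends on $\bar u_1$, so $A'$ depends on $v$. If $\theta$ is a constant $e$, then $F_\theta$ does not depend on $\bar u_1$. By (†), the function $A'(\cdot,e)$ is then constant.

As $A'$ depends on $\bar a_1$, the set $\Theta$ cannot contain both constants. So $\Theta=\{\mathrm{id},\neg,e\}$ for one constant $e$. Since $A'$ depends on $v$, the functions $F_{\mathrm{id}}$ and $F_\neg$ differ, and by (†) they are complementary. Thus $A'(\cdot,\neg e)=\neg A'(\cdot,e)$ is constant too. This contradicts the dependence on $\bar a_1$. ∎

*Proof of Lemma 5.2.* Suppose that a module $M$ meets $\bar a$, and that both $\bar w_0$ and $\bar w_1$ are non-empty. Lemma A.1 gives
$$S(\bar y,H(\bar w))=b\bigl(q_0(\bar y_0,\bar w_0),\ q_1(\bar y_1,\bar w_1)\bigr).$$
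The function $b$ depends on both arguments. After negating some of $q_0,q_1,S$, we may assume that $b$ is $\oplus$ or $\wedge$. This does not change the number of actions of $S$.

Fixing $\bar y$ makes the left side $0$, $1$, $H$ or $\neg H$. So it is constant or depends on both $\bar w_0$ and $\bar w_1$. Choose an assignment $(\alpha_0,\alpha_1)$ to $\bar y$ under which $S$ acts as a bijection. Then $q_0(\alpha_0,\cdot)$ is non-constant.

*Suppose $b=\oplus$.* Under some assignment $(\beta_0,\beta_1)$, the action of $S$ is constant. Then $q_1(\beta_1,\cdot)$ is constant. The assignment $(\alpha_0,\beta_1)$ now gives a non-constant function of $\bar w_0$ alone, a contradiction.

*Suppose $b=\wedge$.* If $S$ acted as the constant $1$ under $(\beta_0,\beta_1)$, then $q_1(\beta_1,\cdot)$ would be constantly $1$, and $(\alpha_0,\beta_1)$ would give the same contradiction. So the actions of $S$ are $0$, $\mathrm{id}$ and $\neg$. Hence
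$$H=f_0(\bar w_0)\wedge f_1(\bar w_1),\qquad\neg H=f_0'(\bar w_0)\wedge f_1'(\bar w_1),$$
with all four factors non-constant. Choose $\bar w_0$ with $f_0=0$ and $\bar w_1$ with $f_1'=0$. Then both $H$ and $\neg H$ are $0$, a contradiction. ∎

## B Three Convergent Systems

We prove the implication from 2 to 1 in Theorem 7.1. A clone generated by a subset of $\{0,1,\neg,\wedge,\vee,\oplus_3\}$ is generated by a subset of one of
$$\{0,1,\wedge,\vee\},\qquad\{0,1,\wedge,\oplus_3\},\qquad\{0,\neg,\oplus_3\}.$$
Indeed, negation together with $\wedge$ or $\vee$ generates all functions, as does the second set. Given $\oplus_3$, each of $\wedge,\vee$ defines the other. Given negation, each constant defines the other.

Let $E$ state that $\wedge$ and $\vee$ are associative and commutative, that $\oplus_3$ is symmetric, and that
$$\oplus_3(\oplus_3(x,y,z),u,v)=\oplus_3(x,y,\oplus_3(z,u,v)).$$
For a subsignature, keep the equations and rules whose left-hand sides lie in it; their right-hand sides then lie in it as well. If no rule remains, add a unary symbol $\iota$ for the identity function, with the rule $\iota(x)\to x$. Below we write $xy$ for $x\wedge y$.

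**Lattices.** The rules are
$$x(y\vee z)\to xy\vee xz,\qquad xx\to x,\qquad x\vee x\to x,\qquad x\vee xy\to x,$$
$$0x\to0,\qquad1x\to x,\qquad0\vee x\to x,\qquad1\vee x\to1.$$
A normal term is a constant, or a disjunction of products of distinct variables in which no product is contained in another. These products correspond to the minimal true inputs of the function. So the function determines the term modulo $E$.

**Polynomials.** The rules are
$$x\wedge\oplus_3(y,z,u)\to\oplus_3(xy,xz,xu),\qquad\oplus_3(x,x,y)\to y,$$
$$xx\to x,\qquad0x\to0,\qquad1x\to x.$$
A normal term is a sum of an odd number of distinct summands, each of which is $0$, $1$ or a product of distinct variables. The non-zero summands are the monomials of the polynomial of the function. The summand $0$ is present exactly when their number is even.

**Negation.** The rules are
$$\oplus_3(\neg x,y,z)\to\neg{\oplus_3}(x,y,z),\qquad\neg\neg x\to x,\qquad\oplus_3(x,x,y)\to y.$$
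A normal term is a sum of an odd number of distinct summands, each a variable or $0$, possibly preceded by one negation. The variables are the essential ones, and the parity of their number decides whether $0$ occurs. The value on the all-zero input decides whether the negation is present.

**Termination.** Interpret terms in the integers greater than $1$, with both constants equal to $2$ and $\iota(x)$ equal to $x+1$.

- For the first two systems, interpret $\wedge$ as multiplication, $x\vee y$ as $x+y+1$, and $\oplus_3(x,y,z)$ as $x+y+z+1$.
- For the third, interpret $\oplus_3(x,y,z)$ as $xyz$, and $\neg x$ as $x+1$.

These operations are strictly increasing in each argument. The equations preserve values, and every rule strictly decreases them. Hence $\to_{R/E}$ terminates in all three cases. ∎
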